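\documentclass[conference]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Glob}{\mathbb{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\GSet}{\mathbf{GSet}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sglob}{\mathcal{S}_{\mathrm{glob}}}
\newcommand{\Sps}{\mathcal{S}_{\mathrm{ps}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Obj}{\star}
\newcommand{\Hom}[3]{#2\to_{#1}#3}
\newcommand{\vdashps}{\vdash_{\mathrm{ps}}}
\newcommand{\tl}{\mathrel{\triangleleft}}
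\newcommand{\su}{\mathsf{u}}
\newcommand{\sd}{\mathsf{d}}

\begin{document}
\title{A Short Proof of the Type-Theoretical\\Characterization of Pasting Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem on which Finster and Mimram base their
  type theory for weak $\omega$-categories: globular sums of disks, non-empty
  finite linearly ordered globular sets, and ps-contexts describe the same
  objects, each of which has exactly one ps-context up to renaming. The proof
  rests on one observation. A morphism out of a globular sum and a morphism out
  of the globular set of a ps-context both amount to a \emph{walk}, a sequence
  of cells which at each step goes from a source up to a cell or from a cell
  down to its target. The theorem then follows from the Yoneda lemma and a count
  of variables. We also obtain that a globular set is a pasting scheme as soon
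  as some walk between $0$-cells visits each of its cells exactly once.
\end{abstract}

\section{Introduction}
\subsection{Pasting schemes}
The operations of a globular weak $\omega$-category are indexed by \emph{pasting
  schemes}, the diagrams of cells which ought to have a composite. In the
approach of Grothendieck~\cite{grothendieck} and
Maltsiniotis~\cite{maltsiniotis}, these are certain colimits of disks, called
globular sums, and they form a category~$\Theta_0$. Finster and Mimram~\cite{fm}
showed that they can be recognized by four inference rules, which made it
possible to present weak $\omega$-categories by a type theory. Their result has
two parts. First, pasting schemes are the non-empty finite globular sets which
are totally ordered by the transitive relation generated by
$s(x)\tl x\tl t(x)$. Second, they correspond bijectively, up to renaming, to the
contexts accepted by the rules, called \emph{ps-contexts}, and this
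correspondence is a contravariant equivalence of categories.

The proof in~\cite{fm} consists of four inductions. One computes a globular sum
by successive pushouts, following the order with an auxiliary invariant. Another,
which is only outlined, reduces the colimit over the category of elements of a
totally ordered globular set to a globular sum. Two more, each with an
invariant, go from derivations to orders and back.

The result can also be reached through the trees of
Batanin~\cite{batanin,berger}. The totally ordered globular sets are the
\emph{globular cardinals} of Street~\cite{street}, who had related them to trees
before~\cite{fm}. Weber~\cite[Section~4]{weber} describes them by zigzag
sequences of dimensions, from which their decomposition as globular sums is
read; see also~\cite[Section~2]{dean}. Ps-contexts are treated in detail by
Benjamin, Finster and Mimram~\cite{bfm}, and compared with trees by Benjamin,
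Markakis and Sarti~\cite{bms}. Along this route, one defines a globular set
explicitly from a tree or a sequence, and must then compare it with the colimit,
with the order and with the syntax.

\subsection{A proof by universal walks}
We compare the objects through the morphisms out of them. For each Dyck
word~$w$, we consider the walks of shape~$w$ in an \emph{arbitrary} globular
set, repetitions being allowed. Globular sums represent such walks because a
walk is determined by its peaks. Ps-contexts represent them because each
application of a rule adds one step. The two classes therefore coincide, and no
colimit has been computed and no order mentioned.

The order comes from counting. The universal walk of a ps-context meets every
variable and has as many terms as there are variables, so it has no repetition,
and linearity follows. Conversely, the increasing enumeration of a totally
ordered globular set is a walk, hence the image of a universal one, and the
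morphism so obtained is a bijection. This replaces the most delicate step of the
earlier proofs, the decomposition of an ordered globular set into disks.

Several ingredients are borrowed. That derivations are Dyck words is made
explicit by Finster, Reutter, Rice and Vicary~\cite{frrv}. That a derivation
runs through the cells in increasing order is observed and used in~\cite{fm}.
The dimensions along our walks, with their peaks and troughs, are Weber's zigzag
sequences. What we have not seen elsewhere is the use of walks as a universal
property common to both sides, the resulting counting argument, and
condition~(iv) of Theorem~\ref{thm:char}. Our proofs assume only the Yoneda
lemma and the existence of colimits of presheaves.

\subsection{Plan of the paper}
We recall globular sets and their syntax (Section~\ref{sec:glob}), prove the
characterization of pasting schemes and its canonicity (Section~\ref{sec:ps}),
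and conclude (Section~\ref{sec:concl}).

\section{Globular sets and contexts}
\label{sec:glob}
This section fixes notation and contains nothing new.

\subsection{Globular sets}
\begin{definition}
  A \emph{globular set}~$G$ is given by sets $G_n$ of \emph{$n$-cells}, for
  $n\in\N$, and maps $s,t:G_{n+1}\to G_n$ such that
  \begin{equation}
    \label{eq:glob}
    s\circ s=s\circ t
    \qquad\qquad
    t\circ s=t\circ t.
  \end{equation}
  A \emph{morphism} is a function on cells which preserves dimensions, sources
  and targets.
\end{definition}

\noindent
The resulting category $\GSet$ is that of presheaves on the category~$\Glob$ of
globes, and a morphism is invertible when it is bijective on cells. The
representable presheaves are the \emph{disks}~$D_n$. By the Yoneda lemma,
morphisms $D_n\to X$ are the $n$-cells of~$X$. For $j\leq i$, we write
$\sigma,\tau:D_j\to D_i$ for the morphisms which act on $i$-cells, by
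precomposition, as the iterates $s^{i-j}$ and~$t^{i-j}$.

\subsection{Syntactic constructions}
The only terms of the globular type theory of~\cite{fm} are variables, taken
from a countably infinite set, so its rules can be spelled out as follows. A
\emph{type} is either $\Obj$, of dimension~$0$, or $\Hom Axy$, of dimension
$\dim(A)+1$, where $A$ is a type and $x,y$ are variables. A (well-formed)
\emph{context} is a list of entries $x:A$, with distinct variables, in which
each type is either $\Obj$, or $\Hom Byz$ for earlier entries $y:B$ and $z:B$. A
\emph{substitution} $\Delta\vdash\gamma:\Gamma$ between contexts is a
function~$\gamma$ from the variables of~$\Gamma$ to those of~$\Delta$ such that
$\gamma(x):A[\gamma]$ is an entry of~$\Delta$ for each entry $x:A$ of~$\Gamma$.
Here $A[\gamma]$ results from applying $\gamma$ to the variables in~$A$.

\subsection{The syntactic category}
Contexts form a category $\Sglob$, in which $\Delta\vdash\gamma:\Gamma$ is a
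morphism $\Delta\to\Gamma$. A context $\Gamma$ defines a globular set
$G^\Gamma$: its $n$-cells are the variables whose type has dimension~$n$, and
$s(f)=x$, $t(f)=y$ for each entry $f:\Hom Axy$. The relations~\eqref{eq:glob}
hold because $x$ and $y$ have the same type.

\begin{lemma}
  \label{lem:subst}
  The substitutions $\Delta\vdash\gamma:\Gamma$ are exactly the morphisms
  $G^\Gamma\to G^\Delta$. Thus $\Gamma\mapsto G^\Gamma$ is a fully faithful
  functor $\Sglob^\op\to\GSet$.
\end{lemma}
\begin{proof}
  Dimensions, sources and targets are read from types, so substitutions preserve
  them. Conversely, a morphism $\gamma$ respects types, by induction on the
  dimension. If $x:\Obj$, then $\gamma(x)$ is a $0$-cell and has type~$\Obj$. If
  $f:\Hom Axy$, then $\gamma(f)$ has type $\Hom B{\gamma(x)}{\gamma(y)}$, where
  $B$ is the type of~$\gamma(x)$, and $B=A[\gamma]$ by induction.
\end{proof}

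\section{Pasting schemes}
\label{sec:ps}
We introduce walks, show that both globular sums and ps-contexts represent them,
and deduce the characterization.

\subsection{Walks}
\begin{definition}
  A \emph{step} $x\prec y$ in a globular set is a pair of cells such that
  $x=s(y)$ (an \emph{up} step) or $y=t(x)$ (a \emph{down} step). The relation
  $\tl$ is the transitive closure of~$\prec$. A \emph{walk} is a sequence
  \[
    x_0\prec x_1\prec\dots\prec x_n
  \]
  where $n\geq0$ and $x_0$ is a $0$-cell. It is \emph{complete} when $x_n$ is
  also a $0$-cell. Its \emph{shape} is the word of length~$n$ over
  $\{\su,\sd\}$ which records the direction of each step.
\end{definition}

\noindent
The dimension of $x_i$ is the number of $\su$ minus the number of $\sd$ among
the first $i$ letters. The shape of a complete walk is therefore a \emph{Dyck
  word}: this difference is never negative, and is zero at the end.

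Morphisms send walks to walks of the same shape, so the sets $W_w(X)$ of walks
of shape~$w$ in~$X$ form a functor $W_w:\GSet\to\Set$. A walk $\xi\in W_w(G)$ is
\emph{universal} when
\[
  \GSet(G,X)\to W_w(X),\qquad\varphi\mapsto\varphi(\xi)
\]
is bijective for all~$X$, that is, when it exhibits $G$ as representing~$W_w$.

\begin{lemma}
  \label{lem:faces}
  If a term $x_i$ of a complete walk has positive dimension, then $s(x_i)$
  occurs earlier in the walk and $t(x_i)$ occurs later.
\end{lemma}
\begin{proof}
  We show by induction on~$i$ that $s^k(x_i)$ occurs before position~$i$
  whenever $1\leq k\leq\dim(x_i)$. There is no such $k$ for $i=0$. For $i>0$,
  the cell $s^k(x_i)$ equals $s^{k-1}(x_{i-1})$ after an up step, and
  $s^{k+1}(x_{i-1})$ after a down step, by~\eqref{eq:glob}. It is thus $x_{i-1}$
  or, by induction, an earlier term. For targets, reverse the walk and exchange
  $s$ with~$t$.
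\end{proof}

\subsection{Globular sums}
\begin{definition}
  A \emph{pasting scheme} is a globular set which is a \emph{globular sum},
  meaning a colimit of a diagram
  \begin{equation}
    \label{eq:sum}
    D_{i_0}\xleftarrow{\tau}D_{j_1}\xrightarrow{\sigma}D_{i_1}
    \xleftarrow{\tau}\cdots\xleftarrow{\tau}D_{j_k}\xrightarrow{\sigma}D_{i_k}
  \end{equation}
  with $k\geq0$ and $i_{m-1}\geq j_m\leq i_m$ for $1\leq m\leq k$. Pasting
  schemes span a full subcategory $\Theta_0$ of~$\GSet$.
\end{definition}

\begin{lemma}
  \label{lem:sum}
  A globular set is a pasting scheme if and only if it represents $W_w$ for some
  Dyck word~$w$.
\end{lemma}
\begin{proof}
  To the diagram~\eqref{eq:sum} we associate the Dyck word
  \[
    w=w_0\cdots w_k,
    \qquad
    w_m=\su^{\,i_m-j_m}\,\sd^{\,i_m-j_{m+1}},
  \]
  where $j_0=j_{k+1}=0$. Every Dyck word has this form: cut it wherever a $\sd$
  is followed by a~$\su$. It remains to see that the colimit of~\eqref{eq:sum}
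  represents~$W_w$. A morphism from the colimit to~$X$ is a family of cells
  $c_m\in X_{i_m}$ such that
  \[
    t^{\,i_{m-1}-j_m}(c_{m-1})=s^{\,i_m-j_m}(c_m)
    \qquad(1\leq m\leq k).
  \]
  In a walk of shape~$w$, the segment corresponding to $w_m$ is
  \[
    s^{\,i_m-j_m}(c_m)\prec\dots\prec c_m\prec\dots\prec t^{\,i_m-j_{m+1}}(c_m)
  \]
  for a unique $c_m\in X_{i_m}$, and the equations above say exactly that each
  segment starts where the previous one ends. This gives a bijection, natural
  in~$X$.
\end{proof}

\begin{remark}
  Cutting a Dyck word as above gives $i_{m-1}>j_m<i_m$. Requiring strict
  inequalities in~\eqref{eq:sum}, as is often done, therefore yields the same
  pasting schemes.
\end{remark}

\subsection{Ps-contexts}
\begin{definition}[\cite{fm}]
  A \emph{ps-context} is a list $\Gamma$ for which $\Gamma\vdashps$ is derivable
  by the rules
  \begin{gather*}
    \frac{}{x:\Obj\vdashps x:\Obj}\;(\text{start})
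    \qquad
    \frac{\Gamma\vdashps x:\Obj}{\Gamma\vdashps}\;(\text{end})
    \\[1ex]
    \frac{\Gamma\vdashps x:A}
    {\Gamma,y:A,f:\Hom Axy\vdashps f:\Hom Axy}\;(\text{up})
    \\[1ex]
    \frac{\Gamma\vdashps f:\Hom Axy}{\Gamma\vdashps y:A}\;(\text{down})
  \end{gather*}
  where $y$ and $f$ are distinct fresh variables in (up).
\end{definition}

\noindent
In a derivable judgment $\Gamma\vdashps x:A$, the list $\Gamma$ is a context and
$x:A$ is one of its entries, since this holds for (start) and is preserved by
(up) and (down). Ps-contexts thus span a full subcategory $\Sps$ of~$\Sglob$.

The \emph{trace} of a derivation is the sequence of variables~$x$ in its
successive judgments $\Gamma\vdashps x:A$. It is a walk in the globular set of
the final context, with an up step for each use of (up) and a down step for each
use of (down). It is complete if the derivation finishes with (end).

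\begin{example}
  The ps-context
  \begin{gather*}
    x:\Obj,\ y:\Obj,\ f:x\to y,\ f':x\to y,\ \alpha:f\to f',\\
    z:\Obj,\ g:y\to z
  \end{gather*}
  (subscripts omitted) is derived with the trace
  \[
    x\prec f\prec\alpha\prec f'\prec y\prec g\prec z.
  \]
  Its shape is $\su\su\sd\sd\su\sd$, the word associated to the diagram
  $D_2\leftarrow D_0\to D_1$.
\end{example}

\begin{lemma}
  \label{lem:ps}
  The trace of any derivation is a universal walk. Every Dyck word is the shape
  of the trace of a derivation of some judgment $\Gamma\vdashps$.
\end{lemma}
\begin{proof}
  We use induction on the derivation. For (start), both a morphism to~$X$ and a
  walk of empty shape in~$X$ are just a $0$-cell of~$X$. The rule (end) changes
  neither the context nor the trace. The rule (down) does not change the
  context, and a walk ending in positive dimension extends in exactly one way by
  a down step.

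  For (up), an extension of $\varphi:G^\Gamma\to X$ to the new cells $y$ and $f$
  is a pair of cells $y',f'$ of~$X$ with
  \[
    s(f')=\varphi(x)\qquad\text{and}\qquad t(f')=y',
  \]
  such that, if $\dim(x)>0$, the cell $y'$ has the same source and target
  as~$\varphi(x)$. This last condition is automatic by~\eqref{eq:glob}, and $y'$
  is determined by~$f'$. Extending $\varphi$ is thus the same as choosing an up
  step from~$\varphi(x)$, that is, extending the corresponding walk by an up
  step.

  For the second claim, apply the rules spelled by the word: (up) is always
  available, (down) is available in positive dimension, and (end) in
  dimension~$0$.
\end{proof}

\begin{lemma}
  \label{lem:count}
  The trace $x_0,\dots,x_n$ of a derivation of $\Gamma\vdashps$ contains each
  cell of $G^\Gamma$ exactly once, and $x_i\tl x_j$ if and only if $i<j$.
\end{lemma}
\begin{proof}
  Let $p$ be the number of uses of (up). The trace is complete, so it has $2p+1$
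  terms. The context also has $2p+1$ variables, namely $x_0$ and a pair $y,f$
  for each use of (up). Each such $f$ is in the trace, and so is $y=t(f)$ by
  Lemma~\ref{lem:faces}. Hence every cell occurs, and by counting it occurs only
  once. Lemma~\ref{lem:faces} now says that $x_i\prec x_j$ implies $i<j$, so the
  same holds for~$\tl$. The converse follows from $x_i\prec x_{i+1}$.
\end{proof}

\subsection{The characterization}
A globular set is \emph{$\tl$-linear} when $\tl$ is a strict total order on its
cells. Equivalently, $x\tl y$ or $y\tl x$ holds precisely when $x\neq y$.

\begin{theorem}
  \label{thm:char}
  For a globular set~$G$, the following are equivalent:
  \begin{enumerate}
  \item[(i)] $G$ is a pasting scheme;
  \item[(ii)] $G\cong G^\Gamma$ for some ps-context $\Gamma$;
  \item[(iii)] $G$ is non-empty, finite and $\tl$-linear;
  \item[(iv)] some complete walk in~$G$ contains each cell exactly once.
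  \end{enumerate}
\end{theorem}
\begin{proof}
  (i)$\Leftrightarrow$(ii). Representing objects are unique up to isomorphism.
  By Lemmas~\ref{lem:sum} and~\ref{lem:ps}, both conditions therefore say that
  $G$ represents $W_w$ for some Dyck word~$w$.

  (ii)$\Rightarrow$(iii). This follows from Lemma~\ref{lem:count}.

  (iii)$\Rightarrow$(iv). List the cells as $y_0\tl\dots\tl y_n$. No cell lies
  strictly between $y_i$ and~$y_{i+1}$, so a chain of steps from one to the
  other is a single step. The cells $y_0$ and $y_n$ have dimension~$0$, since
  otherwise $s(y_0)\tl y_0$ or $y_n\tl t(y_n)$.

  (iv)$\Rightarrow$(ii). Let $y_0,\dots,y_n$ be such a walk. By
  Lemma~\ref{lem:ps}, there is a derivation of some $\Gamma\vdashps$ whose trace
  $x_0,\dots,x_n$ has the same shape, and a morphism $G^\Gamma\to G$ sending
  each $x_i$ to~$y_i$. Both sequences list all cells without repetition, the
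  $x_i$ by Lemma~\ref{lem:count} and the $y_i$ by hypothesis. The morphism is
  therefore bijective.
\end{proof}

\begin{example}
  Condition (iv) does not assume that $\tl$ is acyclic, but completeness of the
  walk is needed. In the globular set with one $0$-cell $x$ and one loop~$f$,
  the walk $x\prec f$ contains each cell once, and yet $x\tl x$.
\end{example}

\noindent
The equivalence of categories and the canonicity of ps-contexts follow. We call
a pasting scheme~$G$ \emph{named} when the $G_n$ are pairwise disjoint sets of
variables.

\begin{theorem}
  \label{thm:equiv}
  The assignment $\Gamma\mapsto G^\Gamma$ gives
  \begin{enumerate}
  \item an equivalence of categories $\Sps^\op\simeq\Theta_0$;
  \item a bijection between ps-contexts and named pasting schemes;
  \item a bijection between ps-contexts up to renaming of variables and pasting
    schemes up to isomorphism.
  \end{enumerate}
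  Moreover, each ps-context has exactly one derivation.
\end{theorem}
\begin{proof}
  The functor is fully faithful by Lemma~\ref{lem:subst}, and its essential
  image is $\Theta_0$ by Theorem~\ref{thm:char}. This proves~1).

  The rules are invariant under injective renaming of variables. If $G$ is
  named, renaming $\Gamma$ along an isomorphism $G^\Gamma\cong G$ thus gives a
  ps-context whose globular set is equal to~$G$. By Lemma~\ref{lem:count}, the
  trace of any derivation of any such ps-context is the increasing enumeration
  of~$G$. This determines the derivation: it starts with the least cell, an up
  step to~$f$ declares $t(f)$ and~$f$, and a down step involves no choice. We
  obtain 2) and the uniqueness of derivations.

  Finally, if $\Gamma$ and $\Delta$ are ps-contexts with
  $G^\Gamma\cong G^\Delta$, renaming $\Gamma$ along this isomorphism yields
  $\Delta$, by~2). Together with~1), this proves~3).
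\end{proof}

\begin{remark}
  The statement of 1) in~\cite{fm} leaves out the opposite, which is imposed by
  the direction of substitutions, there as here.
\end{remark}

\subsection{Globular extensions}
In~\cite{fm}, the category $\Theta_0$ is first introduced by a universal
property, and is identified with the category of pasting schemes by quoting
Ara~\cite[Proposition~2.2.1]{ara}. We include the standard argument, so that
Theorem~\ref{thm:equiv} is proved here for either definition. A \emph{globular
  extension} is a functor $F:\Glob\to\C$ such that the images of the
diagrams~\eqref{eq:sum} have colimits, again called globular sums. The Yoneda
embedding $D:\Glob\to\Theta_0$ is one, since $\Theta_0$ is full in~$\GSet$.

\begin{proposition}
  For each globular extension $F:\Glob\to\C$, there is a functor
  $L:\Theta_0\to\C$ which preserves globular sums and satisfies $L\circ D=F$. It
  is unique up to isomorphism.
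\end{proposition}
\begin{proof}
  For an object $c$ of~$\C$, let $Nc$ be the globular set $n\mapsto\C(Fn,c)$.
  The functor $\GSet(D_n,N-)$ is represented by~$Fn$. Hence, for a pasting
  scheme~$P$, the functor $\GSet(P,N-)$ is represented by the corresponding
  globular sum in~$\C$. Choosing representing objects, with $Fn$ for~$D_n$,
  defines a functor $L$ with $L\circ D=F$ and
  \[
    \C(LP,c)\cong\GSet(P,Nc)
  \]
  naturally in $P$ and~$c$. It preserves globular sums because the right-hand
  side sends them to limits. If $L'$ is another such functor, there is a natural
  map $\C(L'P,c)\to\GSet(P,Nc)$ which sends $g$ to the morphism taking a cell
  $x:D_n\to P$ to $g\circ L'x$. This map is bijective for disks, hence for their
  globular sums, and so $L'\cong L$.
\end{proof}

\section{Conclusion}
\label{sec:concl}
Globular sums and ps-contexts are two presentations of a universal walk, the
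first by its peaks and the second by its steps. Their equivalence is an instance
of the uniqueness of representing objects. Linearity and canonicity both come
from the fact that the universal walk passes through each cell once. This
recovers the characterization of pasting schemes of~\cite{fm} in full. The
comparison of the models of the whole type theory with Grothendieck--Maltsiniotis
$\omega$-categories, conjectured in~\cite{fm} and proved in~\cite{bfm}, is a
separate result which we have not addressed.

\end{document}
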